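\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage[nameinlink,capitalise]{cleveref}

\DeclareMathOperator*{\E}{\mathrm{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\alg}{\mathsc{Alg}}
\newcommand{\off}{\mathsc{Offset}}
\newcommand{\simple}{\mathsc{Greedy}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\ben}{\mathsf{OPT}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Regret Minimization with Noisy Observations\\ over Arbitrary Feasible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

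\begin{document}
\maketitle

\begin{abstract}
Route planning, matching and many other tasks have a linear objective whose coefficients are measured with error. Mahdian, Mao and Wang proposed to treat the true coefficients as adversarial and the error as random with a known distribution, and to compare the worst-case regret of an algorithm with the best achievable. They gave a constant approximation for picking one of $n$ items, and asked about richer problems such as shortest paths.

We determine the approximability of the general problem. For every noise distribution on $\R^n$, however correlated or heavy-tailed, there is one offset vector such that subtracting it and optimizing is an $O(\log n)$-approximation to the optimal regret on \emph{every} compact feasible set. For independent noises, the offsets are trimmed means. The factor is tight: no algorithm making $2^{n^{1-\ep}}$ calls to an optimization oracle achieves $o(\log n)$, even with i.i.d.\ symmetric noises, and no choice of offsets does so for shortest paths. The factor drops to a constant for every matroid under arbitrary independent noises, and for every feasible set under independent Gaussian or Laplace noises.
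\end{abstract}

\section{Introduction}

An optimization routine is usually run on estimates. A navigation service estimates travel times before computing a route, and a platform estimates match qualities before computing a matching. Often the error of the estimates is well understood, while there is no credible prior on the quantities being estimated. How should knowledge of the error be used, and how much is lost by keeping the estimation step separate from the optimization step?

Mahdian, Mao and Wang~\cite{MMW} gave a model for this question. An adversary fixes a vector $v$ of values. The algorithm sees $v+a$, where the noise $a$ has a known distribution, and its regret is the expected value it forgoes on the worst $v$. When the task is to choose one of $n$ items and the noises are independent, they showed that it suffices to correct each observation by a fixed offset: the resulting regret is within a constant factor of that of the best algorithm for the given noise. Their first open problem is to go beyond the choice of a single item. They single out shortest paths, and note that their offsets fail there because errors build up along a path.

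There are several reasons to doubt that a general answer exists. The best offset for one edge can differ from the best offset for the same edge inside a long path. The mean of the noise is already a bad offset for two items. And the benchmark is the value of an infinite game, in which the algorithm may tailor a nonlinear, randomized rule to both the feasible set and the noise.

We show that a general answer exists nonetheless. Every noise distribution has an offset vector that is within $O(\log n)$ of optimal for all linear optimization problems at once. It can be computed from samples of the noise before the optimization problem is known, and the decision then takes one call to an ordinary solver. We also show that the logarithm cannot be removed by any algorithm that accesses the feasible set through a solver, even with nearly exponentially many calls. Finally, we obtain constant factors when either the noise or the feasible set is well behaved. For matroids, the optimal regret turns out to equal the revenue of an optimal auction up to constants, which addresses a second question of~\cite{MMW}, on the connection with pricing.

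\paragraph{Organization.}
\cref{sec:related} discusses earlier work, \cref{sec:model} defines the model, and \cref{sec:results} states the results. \cref{sec:light} introduces our main lower bound on the optimal regret and applies it to well-behaved noises. \cref{sec:general} builds on it to prove the main theorem. Matroids are treated in \cref{sec:matroid} and the impossibility results in \cref{sec:lower}. \cref{sec:conclusions} lists what remains open.

\section{Related Work}
\label{sec:related}

Minimax regret goes back to Savage~\cite{Savage}. The work closest to ours is~\cite{MMW}, which covers one feasible set and all independent noises. A complementary result of Yang and Yuan~\cite[Proposition~2.1]{YY} covers all compact convex feasible sets and Gaussian noise: the minimax regret has the order of a Gaussian width, and optimizing the observation attains it up to a constant. The rest of their paper mainly concerns local risk as the number of observations grows in a fixed dimension. Like them, we use the standard view of Bayes regret as a gap in Jensen's inequality. We know of no earlier comparison with the minimax regret that holds for all feasible sets and all noise distributions.

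Azizzadenesheli et al.~\cite{ADMPZ} study single-item selection with i.i.d.\ values and Gaussian noises, and approximate the reward rather than the regret. The upward bias of an optimized estimate is known as the optimizer's curse~\cite{SW}. Gupta and Rusmevichientong~\cite{GR} and Gupta, Huang and Rusmevichientong~\cite{GHR} correct this bias in large linear programs under Gaussian or nearly Gaussian noise, in order to compete with the best policy in a given class. Our benchmark ranges over all algorithms.

Several of our tools come from mechanism design. Splitting a distribution into a core and a tail is in the spirit of~\cite{LY,BILW}. The matroid proof uses the ex ante relaxation of an auction~\cite{CHMS} and a thinning argument familiar from contention resolution~\cite{CVZ}. Our hard noise distribution is a symmetric version of the equal-revenue distribution, which also appears in~\cite{MMW}, and for which Hart and Nisan~\cite{HN} showed a logarithmic gap between bundling and selling separately.

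\section{Model}
\label{sec:model}

An instance consists of a nonempty compact \emph{feasible set} $X\subseteq\R^n$, with $n\ge2$, and a \emph{noise distribution} $A$ on $\R^n$. Write
\[
h(u):=\max_{x\in X}\ip{u}{x}.
\]
The function $h$ is convex, positively homogeneous and subadditive. An adversary chooses $v\in\R^n$. An algorithm, which is a measurable and possibly randomized map, observes $s=v+a$ with $a\sim A$ and returns $x\in X$. Its \emph{loss} is $h(v)-\ip{v}{x}\ge0$. We define
\[
\reg(\alg):=\sup_{v\in\R^n}\E\big[h(v)-\ip{v}{\alg(v+a)}\big],
\qquad
\ben:=\inf_{\alg}\reg(\alg).
\]
The infimum is over algorithms that know $X$ and $A$ and have unlimited computing power. An algorithm is a $c$-approximation if $\reg(\alg)\le c\cdot\ben$. This is vacuous when $\ben=\infty$, so in proving it we assume $\ben<\infty$. We impose no moment condition on $A$. We say that the noises are \emph{independent} if $A=A_1\times\dots\times A_n$.

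For $\theta\in\R^n$, the algorithm $\off_\theta$ returns a maximizer of $\ip{s-\theta}{x}$ over $X$. We write $\simple$ for $\off_0$. These algorithms make one call to an \emph{optimization oracle}, which on input $u$ returns a maximizer of $\ip{u}{x}$ over $X$.

\paragraph{Special cases.}
The model of~\cite{MMW} is the case where $X$ consists of the unit vectors $e_1,\dots,e_n$ and the noises are independent. In the \emph{shortest path} problem, $X$ consists of the incidence vectors of the source--sink paths of an acyclic directed graph with $n$ edges, and $v$ is the negated length vector. We allow lengths of either sign. This is natural in an acyclic graph, where vertex potentials make any length vector nonnegative while shifting all paths equally. Matchings, spanning trees and bounded linear programs are further examples.

\section{Our Results}
\label{sec:results}

We begin with what cannot be done. A \emph{penalized rule} returns a maximizer of $\ip{s}{x}-\psi(x)$ for some fixed $\psi:X\to\R$. Offsets, variance penalties, and robust optimization over a fixed uncertainty set centered at $s$ are all of this form. None of them extends the constant factor of~\cite{MMW} to shortest paths.

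\begin{restatable}{theorem}{thmpaths}
\label{thm:paths}
There are shortest path instances with $n$ edges and independent symmetric noises on which every penalized rule has regret $\Omega(\log n)\cdot\ben$.
\end{restatable}

For general feasible sets the same barrier applies to algorithms of any form.

\begin{restatable}{theorem}{thmoracle}
\label{thm:oracle}
For every $\ep\in(0,1)$ and all sufficiently large $n$, there is a noise distribution with i.i.d.\ symmetric coordinates for which the following holds. Every randomized algorithm that accesses the feasible set through at most $2^{n^{1-\ep}}$ calls to an optimization oracle has regret $\Omega(\ep\log n)\cdot\ben$ on some $X\subseteq\{0,1\}^n$.
\end{restatable}

Our main result meets this barrier with a single oracle call and no assumption on the noise.

\begin{theorem}
\label{thm:main}
For every distribution $A$ on $\R^n$ there is a vector $\theta$ such that, for every feasible set $X$,
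\[
\reg(\off_\theta)\le O(\log n)\cdot\ben,
\]
with an absolute implied constant. More precisely:
\begin{enumerate}
\item If the noises are independent, one can take $\theta_i$ to be the mean of $A_i$ after mass $\frac1{4n}$ is removed from each end. The factor is then at most $125+56\ln n$.
\item For any $A$ and $\delta\in(0,1)$, one can compute in polynomial time, from $\mathrm{poly}(n/\delta)$ samples of $A$, a vector $\theta$ that with probability at least $1-\delta$ achieves the factor $O(\log(n/\delta))$ for all $X$ simultaneously.
\end{enumerate}
\end{theorem}

The proof also shows that symmetric noise needs no correction.

\begin{corollary}
\label{cor:symm}
If $a$ and $-a$ have the same distribution, then $\simple$ is a $(92+16\ln n)$-approximation for every $X$.
\end{corollary}

Better factors are available for standard noise models. For integrable real random variables, write $y\preceq z$ if $\E\varphi(y)\le\E\varphi(z)$ for all convex $\varphi$.

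\begin{theorem}
\label{thm:light}
Suppose the noises are independent with mean zero. Then, for every $X$,
\[
\ben\le\reg(\simple)\le\E h(a)\le c\cdot\ben
\]
in each of the following cases.
\begin{enumerate}
\item $c=2+2\ln k$, if for every $i$ the average $\bar a_i$ of $k$ independent copies of $a_i$ satisfies $\bar a_i\preceq a_i/2$. In particular, $c=12$ if each noise is Gaussian or Laplace, with arbitrary scales.
\item $c=O(\log\kappa+\log\log n)$, if $\kappa\ge2$ and $\E\exp\big(|a_i|/(\kappa\E|a_i|)\big)\le2$ for every nonzero $a_i$.
\end{enumerate}
\end{theorem}

The purely Gaussian case is known~\cite{YY}. The second condition holds with an absolute $\kappa$ for all log-concave noises, and for bounded noises whose range is comparable to $\E|a_i|$. We can also restrict the feasible set and leave the marginals arbitrary.

\begin{theorem}
\label{thm:matroid}
Let $X$ be the set of bases of a matroid, let the noises be independent, and let $\theta_i$ be a median of $A_i$. With ties broken by a fixed order of the elements,
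\[
\tfrac1{192}\rev\le\ben\le\reg(\off_\theta)\le4\,\rev,
\]
where $\rev$ is the optimal auction revenue defined in \cref{sec:matroid}. In particular, $\off_\theta$ is a $768$-approximation.
\end{theorem}

Single-item selection is the case of rank one.

\paragraph{Technical Highlight.}
The difficulty is to bound $\ben$ from below while knowing nothing about $X$ or $A$. We let the adversary build the values out of the noise itself. If $v$ is a sum of $j$ independent noise vectors, no algorithm can tell which of the $j+1$ summands of $s$ is the real noise. This shows that the bias $\E h(a)$ of a centered noise falls by only $O(\ben\cdot\log k)$ when $a$ is replaced by an average of $k$ copies. We use this inequality twice. Applied at successively smaller scales, it shows that most of the noise lies in a ball of radius $\mathrm{poly}(n)\cdot\ben$. Applied inside that ball, where polynomially many copies remove almost all of the bias, it shows that the bias there is $O(\ben\cdot\log n)$. The noise outside the ball need not be integrable, so we do not bound its bias. We instead compare the loss it causes to our algorithm directly with the loss it causes to every algorithm.

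\section{The Well-Behaved Setting}
\label{sec:light}

This section proves the averaging inequality, in the form needed later, and derives \cref{thm:light} from it.

\subsection{The Averaging Inequality}

For $p\in(0,1]$, a \emph{$p$-core} of $A$ is a probability distribution $B$ with a finite mean $\mu$ such that $pB\le A$ as measures. An example is $A$ conditioned on a bounded set of probability at least $p$. Given a core and independent $b^1,b^2,\ldots\sim B$, put
\[
W_k:=\E h\Big(\frac{b^1+\dots+b^k}{k}-\mu\Big).
\]

\begin{lemma}
\label{lem:avg}
For every $p$-core and every integer $k\ge1$, we have $W_1\le W_k+(1+\ln k)\cdot\ben/p$.
\end{lemma}
\begin{proof}
Fix $\alg$. Since the loss is nonnegative and $pB\le A$, its expected loss under noise $B$ is at most $\reg(\alg)/p$ for every $v$.

Let $S_j=\sum_{i\le j}(b^i-\mu)$. Take $v=S_j$ and let the noise be $b^{j+1}$, so that $s=S_{j+1}+\mu$. By exchangeability, $\E[v\mid s]=\frac{j}{j+1}S_{j+1}$. The algorithm therefore collects expected value at most $\frac j{j+1}\E h(S_{j+1})=jW_{j+1}$, whereas $\E h(v)=jW_j$. Taking the infimum over algorithms gives
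\[
W_j-W_{j+1}\le\frac{\ben}{pj}.
\]
Sum over $j=1,\dots,k-1$.
\end{proof}

\subsection{Proof of \cref{thm:light}}

If $\simple$ returns $x$, its loss is $h(v)-h(v+a)+\ip ax$. Since $\E h(v+a)\ge h(v)$, we get
\begin{equation}
\label{eq:greedy}
\reg(\simple)\le\E h(a).
\end{equation}
Take $B=A$, so that $W_1=\E h(a)$. By \cref{lem:avg}, whenever $W_k\le W_1/2$ we have $W_1\le(2+2\ln k)\ben$. To verify this condition we use the following fact, proved by replacing one coordinate at a time: if $y$ and $z$ each have independent coordinates and $y_i\preceq z_i$ for all $i$, then $\E h(y)\le\E h(z)$.

In the first case, the fact gives $W_k\le W_1/2$ at once. We check that $k=144$, for which $2+2\ln k<12$, works for the two named families. For a Gaussian, $\bar a_i$ is distributed as $a_i/12\preceq a_i/2$. For a standard Laplace variable, $\E e^{6\bar a_i}=(1-\frac1{576})^{-144}\le\frac43$. Hence, for $t\ge0$,
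\[
\E(\bar a_i-t)^+\le\tfrac29e^{-6t}\le\tfrac14e^{-2t}=\E(a_i/2-t)^+.
\]
As both variables are symmetric, this implies $\bar a_i\preceq a_i/2$.

In the second case, let $m_i=\E|a_i|$ and let $\sigma_i$ be independent uniform signs. The conditional expectation of $a_i$ given whether $a_i>0$ takes one value at least $m_i/2$ and one value at most $-m_i/2$. Hence $m_i\sigma_i/2\preceq a_i$. Let $\bar a'$ be an independent copy of $\bar a$, and let $Y$ be the maximum of $|\bar a_i-\bar a_i'|/m_i$ over the coordinates with $m_i>0$. Jensen's inequality, symmetry, and the fact above applied conditionally on $\bar a,\bar a'$ give
\[
W_k\le\E h(\bar a-\bar a')=\E h\big((\sigma_i|\bar a_i-\bar a'_i|)_i\big)\le\E[Y]\cdot\E h\big((\sigma_im_i)_i\big)\le2\E[Y]\cdot W_1.
\]
Bernstein's inequality and a union bound give $\E Y=O\big(\kappa\sqrt{(\log n)/k}+\kappa(\log n)/k\big)$. This is at most $1/4$ for some $k=O(\kappa^2\log n)$. \qed

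\section{The General Case}
\label{sec:general}

We now prove \cref{thm:main}. The bound \eqref{eq:greedy} no longer helps, since the noise may have no mean even when $\ben$ is finite.

\subsection{Reduction: Only the Core Matters}

Let $\|u\|_X:=h(u)+h(-u)$. The next lemma bounds the regret under the whole of $A$ in terms of a core.

\begin{lemma}
\label{lem:reduction}
For every $p$-core with mean $\mu$, and every $\theta\in\R^n$,
\[
\reg(\off_\theta)\le4\,\ben/p+2W_1+2\|\theta-\mu\|_X.
\]
\end{lemma}
\begin{proof}
Define $J(y,z):=\frac12h(y)+\frac12h(z)-h\big(\frac{y+z}2\big)\ge0$.

We first bound $\ben$ from below. Fix $w\in\R^n$, draw $a,a'\sim A$ independently, and let $v=w+a'$. The observation $w+a'+a$ is unchanged when $a$ and $a'$ are swapped. So the expected loss of any algorithm equals the expectation of the average of the losses of its output $x$ at $w+a'$ and at $w+a$. That average is
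\[
\tfrac12h(w+a')+\tfrac12h(w+a)-\ip{w+\tfrac{a+a'}2}{x}\ge J(w+a',w+a).
\]
Thus $\E J(w+a',w+a)\le\ben$. Since $J\ge0$ and $pB\le A$,
\begin{equation}
\label{eq:swap}
\E_{b\sim B,\,a\sim A}J(w+b,w+a)\le\ben/p\qquad\text{for every }w.
\end{equation}

Next we bound the loss of $\off_\theta$. Fix $v$ and $a$, let $d=a-\theta$, and let $x$ maximize $\ip{v+d}{x}$. Then $h(v+2d)\ge\ip{v+2d}x=2h(v+d)-\ip vx$. With $w=v/2-\theta$, homogeneity gives
\begin{equation}
\label{eq:loss}
h(v)-\ip vx\le h(v)+h(v+2d)-2h(v+d)=4J(w+\theta,w+a).
\end{equation}

It remains to replace $\theta$ by a random $b\sim B$. For every $z$, subadditivity gives
\[
J(w+\theta,z)\le J(w+\mu,z)+\tfrac12\|\theta-\mu\|_X.
\]
Moreover $h(w+\mu)\le\E h(w+b)$ and $\E h\big(\frac{w+b+z}2\big)\le h\big(\frac{w+\mu+z}2\big)+\frac12W_1$, so
\[
J(w+\mu,z)\le\E J(w+b,z)+\tfrac12W_1.
\]
Substitute these two bounds into \eqref{eq:loss} with $z=w+a$, average over $a$, and apply \eqref{eq:swap}.
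\end{proof}

\subsection{Localization}

Translating $X$ adds a linear function to $h$, which changes neither the regrets, nor $W_k$, nor $\|\cdot\|_X$. By John's theorem~\cite{John}, applied in the affine hull of $X$, we may therefore assume that $\mathcal E\subseteq\operatorname{conv}X\subseteq n\mathcal E$ for an ellipsoid $\mathcal E$ centered at the origin. The support function of $\mathcal E$ is a seminorm of the form $|u|_X=\|Lu\|_2$ for some matrix $L$, and
\[
|u|_X\le h(u)\le n|u|_X.
\]
In this section, \emph{balls} are closed balls of $|\cdot|_X$ with arbitrary centers. We fix a number $R>\ben$, and at the end let it decrease to $\ben$.

If a $p$-core is supported in a ball of radius $r$, then $\E|b-\mu|_X^2\le r^2$, and hence $W_k\le nr/\sqrt k$. So \cref{lem:avg} gives
\begin{equation}
\label{eq:ball}
\E|b-\mu|_X\le W_1\le\frac{(1+\ln k)R}p+\frac{nr}{\sqrt k}\qquad\text{for every integer }k\ge1.
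\end{equation}
When $r$ is large, this says that the core is concentrated in a much smaller ball. We iterate this observation.

\begin{lemma}
\label{lem:local}
For every $\ep\in(0,1)$, some ball of radius $625\,nR/\ep^2$ has probability greater than $1-\ep$ under $A$.
\end{lemma}
\begin{proof}
Let $\phi(r)$ be the supremum of $A(C)$ over bounded Borel sets $C\subseteq\R^n$ that lie in a ball of radius $r$. Then $\phi(r)\to1$ as $r\to\infty$.

Let $r\ge R$, and let $C$ be such a set with $p=A(C)>0$. Apply \eqref{eq:ball} to $A$ conditioned on $C$, with $k=\lceil\sqrt{nr/R}\,\rceil^2$. Since $1+\ln k\le2\sqrt k\le4\sqrt{nr/R}$, we get
\[
p\E|b-\mu|_X\le5\sqrt{nrR}.
\]
By Markov's inequality, the points of $C$ at distance more than $r/2$ from $\mu$ have $A$-probability at most $10\sqrt{nR/r}$. Therefore $\phi(r/2)\ge\phi(r)-10\sqrt{nR/r}$. Summing over $r=2^j\rho$, where $\rho=625\,nR/\ep^2$ and $j\ge1$, gives
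\[
1-\phi(\rho)\le10\sqrt{nR/\rho}\,\sum_{j\ge1}2^{-j/2}<25\sqrt{nR/\rho}=\ep.\qedhere
\]
\end{proof}

A crude bound on the radius is enough, because only its logarithm enters the regret.

\begin{lemma}
\label{lem:finish}
Let $\Lambda$ be a positive integer. Suppose that a $\frac12$-core with mean $\mu$ is supported in a ball of radius $r$, where $nr\le\Lambda R$, and that $\|\theta-\mu\|_X\le2R$. Then $\reg(\off_\theta)\le(18+8\ln\Lambda)R$.
\end{lemma}
\begin{proof}
Taking $k=\Lambda^2$ in \eqref{eq:ball} gives $W_1\le(3+4\ln\Lambda)R$. Now apply \cref{lem:reduction}.
\end{proof}

\subsection{Choice of $\theta$}

The balls above depend on $X$. We need a single core that lies in a small ball for every $X$.

\paragraph{Independent noises.}
Let $Q_i$ be the quantile function of $A_i$. Let $B_i$ be the distribution of $Q_i(t)$ for $t$ uniform on $[\frac1{4n},1-\frac1{4n}]$, and let $\theta_i$ be its mean. Since $(1-\frac1{2n})^n\ge\frac12$, the product of the $B_i$ is a $\frac12$-core, and its mean is $\theta$.

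\paragraph{Arbitrary noise.}
For points $u^1,\dots,u^N\in\R^n$, define the polytope
\[
H(u^1,\dots,u^N):=\Big\{\sum_jc_ju^j\ :\ \sum_jc_j=1,\ \sum_j|c_j|\le n+1\Big\}.
\]
Membership in it is a linear program. If the points lie in a ball of radius $r$, the polytope lies in the concentric ball of radius $(n+1)r$.

Set $N=\lceil8(n+1)/\delta\rceil$ and $M=N^{17}$; we have not optimized the exponent. Draw $a^1,\dots,a^N\sim A$ and let $C=H(a^1,\dots,a^N)$. Draw $4M$ further samples, and let $\theta$ be the average of the first $M$ of them that fall in $C$. If there are fewer than $M$, set $\theta=0$.

The following lemma uses the maximum-volume argument behind barycentric spanners~\cite{AK}.

\begin{lemma}
\label{lem:hull}
For every $k\ge1$ and independent $a^0,\dots,a^k\sim A$, we have $\Pr[a^0\notin H(a^1,\dots,a^k)]\le\frac{n+1}{k+1}$.
\end{lemma}
\begin{proof}
Among the vectors $(1,a^j)\in\R^{n+1}$, choose a basis of their span of maximum volume. By Cramer's rule, each remaining vector is a combination of the basis with coefficients in $[-1,1]$. So at most $n+1$ of the $k+1$ points lie outside the polytope of the others. The claim follows by exchangeability.
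\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of \cref{thm:main}, part 1]
Apply \cref{lem:local} with $\ep=1/(32n^2)$ to get a ball of radius $\rho=640000\,n^5R$. Put $l_i=Q_i(\frac1{4n})$ and $u_i=Q_i(1-\frac1{4n})$. Draw $a\sim A$, and obtain $a'$ by redrawing coordinate $i$. With probability at least $1/(16n^2)=2\ep$ we have $a_i\le l_i$ and $a'_i\ge u_i$. With probability greater than $1-2\ep$, both $a$ and $a'$ lie in the ball. These two events intersect, so $(u_i-l_i)|e_i|_X\le2\rho$.

The box $\prod_i[l_i,u_i]$, which supports the core, thus lies within distance $n\rho$ of its center. \cref{lem:finish} with $\Lambda=640000\,n^7$ gives $\reg(\off_\theta)\le(125+56\ln n)R$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, part 2]
Call a point \emph{typical} if it lies in the polytope of $N^2$ fresh samples with probability greater than $\frac12$. By \cref{lem:hull} and Markov's inequality, a sample of $A$ fails to be typical with probability at most $2(n+1)/N^2$. Let $\mu$ and $\Sigma$ be the mean and covariance of $A$ conditioned on the compact set $C$. Consider the following events, none of which depends on $X$.
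\begin{enumerate}
\item All of $a^1,\dots,a^N$ are typical. This fails with probability at most $2(n+1)/N\le\delta/4$.
\item $A(C)\ge\frac12$. By \cref{lem:hull} and Markov's inequality, this also fails with probability at most $\delta/4$.
\item At least $M$ of the further samples fall in $C$. Given event 2, this fails with probability at most $1/M\le\delta/4$, by Chebyshev's inequality.
\item $\theta-\mu=\Sigma^{1/2}g$ for some $g$ with $\|g\|_2\le N^{-8}$. Given $C$ and events 2 and 3, the vector $\theta-\mu$ almost surely lies in the range of $\Sigma$, and the shortest solution $g$ has $\E\|g\|_2^2\le n/M$. So this fails with probability at most $n/N\le\delta/4$.
\end{enumerate}
Suppose all four hold, and fix any $X$. \cref{lem:local} with $\ep=1/(2N^2)$ gives a ball of radius $\rho=2500\,nN^4R$ that contains all of $N^2$ fresh samples with probability greater than $\frac12$. Every typical point therefore lies in the polytope of some points of this ball, and so within $(n+1)\rho$ of its center. Hence $C$ lies in a ball of radius $r=(n+1)^2\rho$. As $n+1\le N/8$, we have $nr\le N^8R$.

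Finally, $\|L\Sigma^{1/2}\|_F^2=\E\big[|a-\mu|_X^2\bigm| a\in C\big]\le r^2$, so
\[
\|\theta-\mu\|_X\le2n\|L\Sigma^{1/2}g\|_2\le2nrN^{-8}\le2R.
\]
\cref{lem:finish} gives $\reg(\off_\theta)\le(18+64\ln N)R$. Taking $\delta=\frac12$ also proves the existence statement of the theorem.
\end{proof}

\begin{proof}[Proof of \cref{cor:symm}]
By \cref{lem:local}, some ball $K$ of radius $10^4nR$ has probability greater than $\frac34$. The intersection of $K$, $-K$ and a large centered cube is symmetric and has probability at least $\frac12$. Conditioning on it gives a $\frac12$-core with mean $0$. Apply \cref{lem:finish} with $\Lambda=10^4n^2$.
\end{proof}

\section{The Matroid Setting}
\label{sec:matroid}

This section proves \cref{thm:matroid}. By shifting the noises we assume that $0$ is a median of every $A_e$, so that $\theta=0$.

We describe truthful auctions by their threshold prices~\cite{Myerson}. Each bidder $e$ faces a price $p_e\in(0,\infty]$ and a winning set $U_e$, equal to $[p_e,\infty)$ or $(p_e,\infty)$, both determined by the coordinates of $a$ other than $e$. The bidder wins and pays $p_e$ when its value lies in $U_e$. Every base $F$ defines two auction problems.
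\begin{itemize}
\item The bidders are the elements $e\notin F$, with values $a_e$, and the winners must be independent in the matroid.
\item The bidders are the elements $f\in F$, with values $-a_f$, and the winners must be independent in the dual matroid.
\end{itemize}
Let $\rev$ be the supremum of the expected revenue over all bases, both problems and all such auctions. The theorem follows from the next two lemmas.

\begin{lemma}
$\reg(\off_\theta)\le4\,\rev$.
\end{lemma}
\begin{proof}
Fix $v$ and an optimal base $F$. By Brualdi's exchange theorem~\cite{Brualdi}, for each base $T$ we can fix a bijection $\pi_T:T\setminus F\to F\setminus T$ such that $T-e+\pi_T(e)$ is a base for every $e\in T\setminus F$. If the algorithm returns $T$, its loss is the sum of $\Delta=v_f-v_e$ over the pairs $(e,f)$ with $f=\pi_T(e)$. Optimality of $T$ for $s$ gives $s_e\ge s_f$, that is, $\Delta\le a_e-a_f$.

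In each pair with $\Delta>0$, declare $e$ a winner if $a_e\ge\Delta/2$, and declare $f$ a winner if $-a_f\ge\Delta/2$. At least one of them wins. The winners outside $F$ lie in $T$, so they are independent. The winners inside $F$ avoid $T$, so they are independent in the dual.

Fix $e\notin F$ and all noises except $a_e$. The values of $a_e$ for which $e\in T$ form an upward-closed set. On this set $T$ is constant, being the best base that contains $e$, and so $\Delta$ is constant too. Thus the winning values of $e$, if there are any, form a ray whose endpoint is at least $\Delta/2>0$. The same holds for $f\in F$ and $-a_f$, since $T$ is constant while $f\notin T$. We have obtained two truthful auctions whose payments add up to at least half of the loss.
\end{proof}

\begin{lemma}
$\ben\ge\rev/192$.
\end{lemma}
\begin{proof}
Choosing a base for values $v$ has the same loss as choosing its complement in the dual matroid for values $-v$. So it suffices to consider an auction of the first kind, for some base $F$.

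\emph{Bounding the winning values.} Fix $e$ and the other noises. If $A_e(U_e)>0$, then for some $j\ge0$ the set $U_e\cap[2^jp_e,2^{j+1}p_e)$ has probability at least $2^{-j-1}A_e(U_e)$. Replace $U_e$ by this set and $p_e$ by $2^jp_e$. If $A_e(U_e)=0$, put $U_e=\emptyset$ and $p_e=1$. Now $U_e\subseteq[p_e,2p_e)$. Writing $u_e=A_e(U_e)$, the quantity $P=\sum_e\E[p_eu_e]$ is at least half of the revenue. We show $\ben\ge P/96$. By discarding very large prices and using monotone convergence, we may assume $P<\infty$.

Let $q_e=\E u_e$ for $e\notin F$, and $q_e=0$ for $e\in F$. These are the marginals of the random independent set $\{e\notin F:a_e\in U_e\}$. Hence $\sum_{e\in Y}q_e\le\rk(Y)$ for every set $Y$.

\emph{The hard instance.} Let $\eta=1/12$ and set $v_f=0$ for $f\in F$. Independently for each $e\notin F$, and independently of the real noise, draw a fresh copy of the pair $(p_e,U_e)$. With probability $\eta u_e$, draw $b_e$ from $A_e$ conditioned on $U_e$. Otherwise draw it from $A_e$ conditioned on $(-\infty,0]$. Set $v_e=b_e-p_e/2$. Then $|v_e|\ge p_e/2$ and $v_e\le3p_e/2$.

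Let $S_t=\{e:v_e>t\}$ and $S=S_0$. Any independent set extends to a base using elements of $F$, so $h(v)=\int_0^\infty\rk(S_t)\,dt$. The loss of an output $T$ therefore equals
\begin{equation}
\label{eq:matroidloss}
\sum_{e\in S\triangle T}|v_e|-\int_0^\infty\big(|S_t|-\rk(S_t)\big)\,dt.
\end{equation}

For the first term, fix $e\notin F$ and condition on $(p_e,U_e)$. The events $\{e\in S,\ a_e\le0\}$ and $\{e\notin S,\ a_e\in U_e\}$ each have probability at least $\eta u_e/2$. They induce the same distribution of $s$, because they only swap the roles of $b_e$ and $a_e$. So any algorithm has $e\in S\triangle T$ with probability at least $\eta u_e/2$, and the first term has expectation at least $\eta P/4$.

For the second term, $|S_t|-\rk(S_t)$ is at most the number of $e\in S_t$ spanned by $S_t-e$. The elements join $S_t$ independently, with probabilities at most $\eta q_e$. Hence
\[
\E\big[|S_t|-\rk(S_t)\big]\le\eta\E\Big[\sum_{e\in\spn(S_t)}q_e\Big]\le\eta\E\rk(S_t)\le\eta\E|S_t|.
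\]
The integral of the right side is $\eta\E\big[\sum_{e\in S}v_e\big]\le\frac32\eta^2P$. So \eqref{eq:matroidloss} has expectation at least $(\frac\eta4-\frac32\eta^2)P=P/96$.
\end{proof}

\section{Lower Bound Examples}
\label{sec:lower}

Both examples rest on one effect. Noise spread over many scales inflates the observed optimum of a problem with $m$ independent binary choices by as much as order $m\log m$. The inflation depends on $v$, but an algorithm that knows the structure of the problem can estimate it to within $O(m)$. Other algorithms overlook a better solution that lies below the inflated optimum.

For $\tau\ge1$, let $D_\tau$ be the symmetric distribution on $\R$ with
\[
\Pr_{a\sim D_\tau}[|a|>t]=G(t):=\frac1{(1+t)(1+t/\tau)^2}\qquad(t\ge0).
\]
Integrating gives $\lambda:=\E|a|\ge\frac14\ln(1+\tau)$ and $\E a^2\le2\tau$. The density
\[
g(t)=\frac{G(|t|)}2\Big(\frac1{1+|t|}+\frac2{\tau+|t|}\Big)
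\]
decreases in $|t|$. If two numbers add up to $t$, one of them has absolute value at least $|t|/2$. Therefore
\begin{equation}
\label{eq:conv}
(g*g)(t)\le2g(t/2)\le32\,g(t).
\end{equation}

The estimator in the next lemma is the bootstrap bias correction~\cite{Efron} of $\|s\|_1$.

\begin{lemma}
\label{lem:cube}
Let $\tau\le m$, and let $s=v+a\in\R^m$ with i.i.d.\ noises $D_\tau$. There is an estimator $\Phi$ such that, for all $v$,
\[
\E\big|\Phi(s)-\|v\|_1\big|\le4m.
\]
Moreover, $\E\big[\|v\|_1-\ip v{\sgn s}\big]\le m$.
\end{lemma}
\begin{proof}
By symmetry, $\beta(t):=\E|t+a_i|-|t|=\int_{|t|}^\infty G$. Let $\Phi(s)=\sum_i(|s_i|-\beta(s_i))$. The $i$-th summand has bias $\beta(v_i)-\E\beta(v_i+a_i)$. Since $G$ decreases, this is at most $\E\int_0^{|a_i|}G=\int_0^\infty G^2\le1$ in absolute value. The summand is $2$-Lipschitz in $s_i$, so its variance is at most $8\tau$. The total error is thus at most $m+\sqrt{8m\tau}\le4m$.

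For the second claim, coordinate $i$ loses $2|v_i|$ with probability $G(|v_i|)/2$, and $tG(t)\le1$.
\end{proof}

\begin{lemma}
\label{lem:union}
Let $X=X_1\cup\dots\cup X_\ell$. Suppose that each $X_j$ has an algorithm with regret at most $r_j$, and an estimator of $\max_{x\in X_j}\ip vx$ with expected absolute error at most $r'_j$ for all $v$. Then $\ben\le\sum_j(r_j+r'_j)$.
\end{lemma}
\begin{proof}
Run the algorithm of the part with the largest estimate. The optimum of this part falls short of $h(v)$ by at most the sum of all absolute estimation errors. The loss inside the part is at most the sum of the losses of all $\ell$ algorithms.
\end{proof}

\thmpaths*
\begin{proof}
Connect the source to the sink by a chain of $m$ stages, and also by a single noiseless \emph{bypass} edge. Stage $i$ has two parallel edges, one with value $v_i$ and noise $D_m$, and one with value $w_i$ and no noise. Thus $n=2m+1$.

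The best path through the chain has value $\frac12\sum_i(v_i+w_i)+\frac12\|v-w\|_1$. By \cref{lem:cube}, this can be estimated with error $\frac12\sqrt{2m^2}+2m$, and the chain has an algorithm with regret at most $m/2$. By \cref{lem:union}, $\ben\le4m$.

Consider a penalized rule with regret $\Gamma$, normalized so that the bypass has penalty $0$. We claim that $\psi(x)\le2\Gamma$ for every chain path $x$. Let $0<t<\psi(x)$. Give each edge of $x$ value $t/m$, every other chain edge value $-t$, and the bypass value $0$. With probability at least $\frac12$ the total noise on $x$ is nonpositive, and then the rule rejects $x$ and loses at least $t$. So $t\le2\Gamma$, which proves the claim.

Now give all chain edges value $0$ and the bypass value $m\lambda/8$. The best observed chain value is $\sum_ia_i^+$, which has mean $m\lambda/2$ and variance at most $m^2$. For large $m$, it exceeds $m\lambda/4$ with probability at least $\frac12$. If $\Gamma<m\lambda/16$, then by the claim the rule rejects the bypass on this event and loses $m\lambda/8$, a contradiction. Hence $\Gamma\ge m\lambda/16\ge\frac1{256}\ln(1+m)\cdot\ben$.
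\end{proof}

In this example the better solution is in plain view, and an algorithm that is not a penalized rule can find it. In the next one we hide it from the oracle.

\thmoracle*
\begin{proof}
We work in $\{-1,1\}^n$; mapping this to $\{0,1\}^n$ halves all regrets. We assume $n=2m$, and otherwise add a constant coordinate. Write $u=(u^1,u^2)$ for the two halves of a vector. Put
\[
Q=\lfloor2^{n^{1-\ep}}\rfloor,\qquad\gamma=\frac1{16(Q+1)^2},\qquad\tau=m^{\ep/2},
\]
and let all noises have distribution $D_\tau$. Then $\lambda=\Omega(\ep\log n)$.

\emph{The feasible sets.} Fix a set $Z\subseteq\{-1,1\}^m$ of size at most $\lceil(m+1)^2/\gamma\rceil$ that meets every halfspace containing at least a $\gamma$ fraction of the cube. This is a net in the sense of~\cite{HW}. A random sample of that size works, by a union bound over the at most $2^{(m+1)^2}$ subsets of the cube that are cut out by halfspaces. Let $h_Z(u)=\max_{y\in Z}\ip uy$, and define
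\[
X_0=\big(\{-1,1\}^m\times Z\big)\cup\big(Z\times\{-1,1\}^m\big),
\qquad X_z=X_0\cup\{z\}\quad\text{for }z\in\{-1,1\}^n.
\]
The optimum over $X_0$ is
\[
h_0(u)=\max\big\{\|u^1\|_1+h_Z(u^2),\ h_Z(u^1)+\|u^2\|_1\big\}.
\]
The oracle for $X_z$ returns $z$ if $\ip uz>h_0(u)$, and otherwise answers as a fixed oracle for $X_0$ does.

\emph{The optimal regret is $O(m)$.} Let $b\in\R^m$ have independent symmetric coordinates with second moments at most $2\tau$. Conditioning on their absolute values and using the sub-Gaussian maximal inequality gives, for large $n$,
\begin{equation}
\label{eq:net}
\E\max_{y\in Z}|\ip by|\le\sqrt{4m\tau\ln(2|Z|)}\le m,
\end{equation}
because $\ln|Z|=O(n^{1-\ep})$.

On $\{-1,1\}^m\times Z$, the estimator $\Phi(s^1)+h_Z(s^2)$ has error at most $5m$, and $\simple$ has regret at most $2m$. Both bounds follow from \cref{lem:cube}, \eqref{eq:greedy} and \eqref{eq:net}. The same holds for $Z\times\{-1,1\}^m$. On $\{z\}$, the estimator $\ip sz$ has error at most $\sqrt{4m\tau}\le m$. By \cref{lem:union}, $\ben\le15m$ for every $X_z$.

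\emph{A random $z$ is hidden.} Suppose $z$ has independent coordinates, each taking either sign with probability at least $\frac13$. We claim that, for every fixed $u$,
\begin{equation}
\label{eq:hidden}
\Pr[\ip uz>h_0(u)]\le2\sqrt\gamma.
\end{equation}
Fix $j\in\{1,2\}$. For $y\in\{-1,1\}^m$, let $d(y)=\|u^j\|_1-\ip{u^j}y$. This is twice the sum of $|u^j_i|$ over the coordinates where $y$ disagrees with the sign of $u^j$. Let $d^*=\min_{y\in Z}d(y)$. By the choice of $Z$, a uniform $y$ has $d(y)<d^*$ with probability at most $\gamma$.

Let $\tilde z$ be an independent copy of $z$. Each coordinate is a disagreement for at least one of $z^j$ and $\tilde z^j$, independently and with probability at least $\frac59>\frac12$. So $d(z^j)+d(\tilde z^j)$ stochastically dominates $d(y)$, which gives $\Pr[d(z^j)<d^*/2]^2\le\gamma$. Hence, with probability at least $1-2\sqrt\gamma$,
\[
\ip{u^j}{z^j}\le\tfrac12\big(\|u^j\|_1+h_Z(u^j)\big)\qquad\text{for }j=1,2.
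\]
Adding the two inequalities gives $\ip uz\le h_0(u)$, which proves \eqref{eq:hidden}.

\emph{The hard instance.} Draw $z$ uniformly and set $v_i=\xi_i|b_i|z_i$, where $b_i\sim D_\tau$ and $\xi_i\sim\mathrm{Bernoulli}(1/100)$, all independently. By \eqref{eq:conv},
\[
\Pr[\xi_i=1\mid s_i]\le\tfrac{32}{99}<\tfrac13.
\]
Given $\xi_i=0$ and $s_i$, the sign $z_i$ is uniform. So, conditioned on $s$, the vector $z$ satisfies the hypothesis of \eqref{eq:hidden}.

Run the algorithm on $s$ against the oracle for $X_0$, and count its output as one more query. These at most $Q+1$ queries depend only on $s$ and the algorithm's coins. With probability at least $1-2(Q+1)\sqrt\gamma=\frac12$, none of them satisfies $\ip uz>h_0(u)$. On this event the run against $X_z$ is identical. Its output lies in $X_0$, since $z\notin X_0$ implies $\ip zz>h_0(z)$. The loss is then at least
\[
Y:=\ip vz-h_0(v)=\min_{j=1,2}\big(\|v^j\|_1-h_Z(v^j)\big).
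\]
Each $\|v^j\|_1$ has mean $m\lambda/100$ and standard deviation at most $m$, and $\E|h_Z(v^j)|\le m$ by \eqref{eq:net}. Hence $\E|Y-m\lambda/100|\le4m$, and the expected loss is at least $m\lambda/200-4m$. For some $z$, the regret on $X_z$ is at least this large, and so is $\Omega(\ep\log n)\cdot\ben$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

A correction that depends only on the noise, followed by one call to a solver, approximates the optimal regret of every linear optimization problem within $O(\log n)$. No algorithm with $2^{n^{1-\ep}}$ solver calls improves the order of this factor. Several questions remain.

\begin{itemize}
\item For shortest paths we have a constant factor under Gaussian and Laplace noises, and the tight factor $\Theta(\log n)$ for penalized rules under arbitrary noise. We have not settled whether a polynomial-time algorithm that reads the graph can achieve a constant under arbitrary noise. By \cref{thm:paths,thm:oracle}, it could be neither a penalized rule nor a general-purpose oracle algorithm.

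\item In a graph with cycles, \cref{thm:main} applies to the set of simple paths, but the solver may face negative cycles. What can be achieved efficiently when the true lengths are promised to be nonnegative, a promise that can also lower $\ben$?

\item Is the $\log\log n$ term in \cref{thm:light} necessary?

\item Which feasible sets other than matroids admit constant-factor offsets for all independent noises, and is their optimal regret again described by an auction?
\end{itemize}

\end{document}
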